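# A short proof that 3-Engel Lie algebras of characteristic 5 with finitely many orbits on pairs are nilpotent

Claude

*Autonomous unpublished manuscript*

**Abstract.** D'Elbée proved that a 3-Engel Lie algebra $L$ of characteristic 5 is nilpotent if $\operatorname{Aut}(L)$ has finitely many orbits on quadruples. We give a proof of about one page that quotes no other result and needs only triples. The orbits are told apart by a distance in a directed graph. A further short computation shows that pairs suffice.

## 1. Introduction

A Lie algebra $L$ is *3-Engel* if $(\operatorname{ad}x)^3=0$ for all $x\in L$. In characteristic 5 such an algebra need not be nilpotent [1]. Write $L^k$ for the Cartesian power, on which $\operatorname{Aut}(L)$ acts componentwise. The following theorem settles a case of the Lie analogue of Wilson's conjecture on $\omega$-categorical groups.

**Theorem (d'Elbée [4]).** *Let $L$ be a 3-Engel Lie algebra over a field of characteristic 5. If $\operatorname{Aut}(L)$ has finitely many orbits on $L^4$, then $L$ is nilpotent.*

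### Previous proofs

All the earlier proofs we know draw on Cherlin's work on nil rings [2, 3]. In particular, Cherlin showed that a commutative nil ring with finitely many orbits on triples is nilpotent.

* The original proof [4] carries out Cherlin's coding inside $L$. It uses the identity $(\operatorname{ad}[x,y])^2=-(\operatorname{ad}x)^2(\operatorname{ad}y)^2$ and Traustason's theorem [8] that principal ideals of $L$ have class at most 2. It then verifies two families of formulas by a case analysis of weights of Lie monomials.
* A second proof, for $\omega$-categorical $L$, is indicated in [5, Remark 4.13]. It uses Traustason's theorem, interprets a commutative ring of germs of operators in $L$, and applies Cherlin's theorem to that ring.
* D'Elbée and Traustason [6] extended the theorem to all $n$-Engel Lie algebras of characteristic $p>n$, again assuming finitely many orbits on $L^4$. They use the theory of polynomial identities to find an invariant commutative ring of operators. For $(n,p)=(3,5)$ such a ring is easy to find, but the argument is still a reduction to Cherlin's theorem.

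### What is new

Our main contribution is a short, self-contained proof of the following statement.

**Theorem 1.** *Let $L$ be a 3-Engel Lie algebra over a field of characteristic 5. If $\operatorname{Aut}(L)$ has finitely many orbits on $L^3$, then $L$ is nilpotent.*

This contains d'Elbée's theorem, because the projection $L^4\to L^3$ is surjective and equivariant. The whole proof is in Section 2. It does not use the theorems of Cherlin or Traustason, the identity for $(\operatorname{ad}[x,y])^2$, weights, or interpretations.

Section 3 is not needed for d'Elbée's theorem. It weakens the hypothesis once more.

**Theorem 2.** *In Theorem 1 it is enough to assume finitely many orbits on $L^2$.*

In the terminology of [6, §1.4], this lowers the bound on the $\ell$-number of these algebras from 4 to 2. We do not decide whether finitely many orbits on $L$ itself would suffice.

Several ingredients are old, although we prove everything we use. Identities (1) and (2) below are due to Higgins [7], and the rest of Lemma 4 is essentially in [4]. The device of two shifted sums linked by a chain of equations is Cherlin's coding, as adapted in [4]. Invariant commutative rings of operators are used in [5, 6].

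The simplification comes from doing the coding in a *module*. In [4] the sums are formed in $L$ and their adjoint operators are then squared. This creates cross terms, and most of the work goes into showing that they vanish. We instead form the sums in the ring generated by the squares and apply them to a vector. Everything is then linear, and no cross terms arise.

## 2. Proof of Theorem 1

### A distance in modules

Let $M$ be a module over a commutative ring $C$ with 1. For $s,t\in M$, let $\Gamma(s,t)$ be the directed graph with vertex set $M$ and arrows

$$\lambda s\longrightarrow\lambda t\qquad(\lambda\in C).$$

For $z\in M$, let $d(s,t,z)$ be the length of a shortest directed path from $0$ to $z$ in $\Gamma(s,t)$, or $\infty$ if there is none.

**Lemma 3.** *Let $n\ge1$, and let $a_1,\dots,a_n,b_1,\dots,b_n\in C$ each have square zero. Put $a=a_1\cdots a_n$ and $b=b_1\cdots b_n$. Suppose that $w\in M$ satisfies $abw\neq0$. Then $d(s,t,z)=n$ for*

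$$s=\sum_{i=1}^{n-1}a_{i+1}b_i\,w,\qquad t=\sum_{i=1}^{n}a_ib_i\,w,\qquad z=ab_n\,w.$$

*Proof.* Put $\hat a_i=\prod_{j\ne i}a_j$ and $\hat b_i=\prod_{j\neq i}b_j$. Then $\hat a_ia_j=\delta_{ij}a$ and $\hat b_ib_j=\delta_{ij}b$. Hence

$$\hat a_1s=0,\qquad \hat a_it=ab_iw=\hat a_{i+1}s\quad(1\le i<n),\qquad \hat a_nt=z.$$

So the arrows given by $\lambda=\hat a_1,\dots,\hat a_n$ form a path of length $n$ from $0$ to $z$.

Similarly, $\hat b_{i+1}t=a_{i+1}bw=\hat b_is$ for $1\le i<n$. Multiplying by $\lambda$ shows that every arrow $u\to v$ satisfies $\hat b_{i+1}v=\hat b_iu$. A path $0=u_0\to\dots\to u_k=z$ with $k<n$ would therefore give

$$abw=\hat b_nu_k=\hat b_{n-1}u_{k-1}=\dots=\hat b_{n-k}u_0=0,$$

a contradiction. $\square$

### Squares of adjoint operators

From now on, $L$ is a 3-Engel Lie algebra over a field of characteristic 5. For $x,y,\ldots\in L$, the capital letters $X,Y,\ldots$ denote the adjoint operators. Thus $Xy=[x,y]$, $X^3=0$, and $\operatorname{ad}[x,y]=XY-YX$.

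Let $Q\subseteq\operatorname{End}(L)$ be the additive group generated by the squares $X^2$ for $x\in L$. Products such as $Q^mL$ denote additive spans. Let $L_1=L$ and $L_{k+1}=[L,L_k]$ be the lower central series.

**Lemma 4.**

(a) *$X^2Y=YX^2$ for all $x,y\in L$.*

(b) *$L_{2m+1}\subseteq Q^mL$ for all $m\geq1$.*

*Proof.* (a) Expanding $(X+Y)^3-(X-Y)^3=0$ and dividing by 2 gives

$$X^2Y+XYX+YX^2=0.\tag{1}$$

Replace $Y$ by $Z$ in (1) and evaluate at $y$. This gives

$$X^2[z,y]+X[z,Xy]+[z,X^2y]=0\qquad\text{for all }z\in L,$$

that is, $X^2Y+X\operatorname{ad}(Xy)+\operatorname{ad}(X^2y)=0$. Since $\operatorname{ad}(Xy)=XY-YX$ and $\operatorname{ad}(X^2y)=X^2Y-2XYX+YX^2$, this reads

$$3X^2Y-3XYX+YX^2=0.\tag{2}$$

Adding three times (1) to (2) gives $6X^2Y+4YX^2=0$, which is (a) in characteristic 5.

(b) We have $XY+YX=(X+Y)^2-X^2-Y^2\in Q$. By the Jacobi identity,

$$3[x,[y,z]]=(XY+YX)z-(XZ+ZX)y\in QL.$$

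So $L_3\subseteq QL$. By induction and (a),

$$L_{2m+3}\subseteq[L,[L,Q^mL]]=Q^mL_3\subseteq Q^{m+1}L.\qquad\square$$

### Conclusion of the proof

Let $C$ be the subring of $\operatorname{End}(L)$ generated by $1$ and $Q$. It is commutative by Lemma 4(a). Consider the function $d$ for the $C$-module $M=L$.

Let $g\in\operatorname{Aut}(L)$. Since $gXg^{-1}=\operatorname{ad}(gx)$, we have $gCg^{-1}=C$. Also $g(\lambda v)=(g\lambda g^{-1})(gv)$ for $\lambda\in C$ and $v\in L$. So $g$ is an isomorphism from $\Gamma(s,t)$ to $\Gamma(gs,gt)$ that fixes $0$. Hence $d$ is constant on each orbit of $\operatorname{Aut}(L)$ on $L^3$.

Suppose that $L$ is not nilpotent. By Lemma 4(b), for every $n\geq 1$ there are $x_1,\dots,x_{2n},w\in L$ with

$$X_1^2\cdots X_{2n}^2\,w\neq0.$$

Each $X_i^2$ lies in $C$ and has square zero, so by Lemma 3 the function $d$ takes the value $n$. Thus $d$ takes infinitely many values, and there are infinitely many orbits on $L^3$. $\blacksquare$

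## 3. Proof of Theorem 2

Keep the ring $C$, but now compute $d$ in the left $C$-module $M=\operatorname{End}(L)$. Conjugation by $g\in\operatorname{Aut}(L)$ is a ring automorphism of $\operatorname{End}(L)$ that preserves $C$, so it preserves $d$. Therefore the function

$$(u,v)\longmapsto d(U^2,V^2,UV)$$

is constant on each orbit of $\operatorname{Aut}(L)$ on $L^2$. Suppose that $L$ is not nilpotent. We show that this function takes every value $n\geq1$.

By Lemma 4(b), some product of $2n+5$ squares of adjoint operators is nonzero. Name its factors

$$a_1,\dots,a_n,\quad b_1,\dots,b_n,\quad e_1,e_2,e_3,e_4,\quad X^2.$$

Put $e=e_1e_2e_3e_4$ and $w=eX^2\in M$. Lemma 3 gives $\alpha,\beta,\gamma\in C$ with $d(\alpha w,\beta w,\gamma w)=n$. Define elements of $C$ by

$$\sigma=e_1e_2+3\alpha\,e_3e_4,\qquad \tau=e_1e_3+3\beta\,e_2e_4+\gamma\,e_3e_4.$$

Since $e_i^2=0$ and $6=1$ in $C$, we have

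$$\sigma^2=\alpha e,\qquad\tau^2=\beta e,\qquad\sigma\tau=\gamma e.$$

By Lemma 4(a), every $\lambda\in C$ commutes with all adjoint operators. Hence $[\lambda x,y]=-Y\lambda x=-\lambda Yx=\lambda[x,y]$ for all $y\in L$, that is, $\operatorname{ad}(\lambda x)=\lambda X$. For $u=\sigma x$ and $v=\tau x$ we therefore get

$$(U^2,V^2,UV)=(\sigma^2X^2,\ \tau^2X^2,\ \sigma\tau X^2)=(\alpha w,\ \beta w,\ \gamma w).$$

So $d(U^2,V^2,UV)=n$. As $n$ was arbitrary, there are infinitely many orbits on $L^2$. $\blacksquare$
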